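\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}

\title{Gabor orthogonal bases, convexity and recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset\R^d$, $d\ge2$, be a convex body whose boundary is smooth and has
nowhere vanishing Gaussian curvature. We give a short proof that no family of
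time-frequency shifts of $|K|^{-1/2}\chi_K$ is an orthonormal basis of
$L^2(\R^d)$. For symmetric $K$ and $d\not\equiv1\pmod 4$ this is a theorem of
Iosevich and Mayeli. Our proof replaces their combinatorial argument by
recurrence, and it needs neither restriction.
\end{abstract}

\maketitle

\section{Introduction}

Can the indicator function of a curved convex body be the window of an
orthonormal Gabor basis? Write $e(y)=e^{2\pi iy}$. For $g\in L^2(\R^d)$,
$s=(a,b)\in\R^d\times\R^d$ and $S\subset\R^{2d}$, put
$$ g_s(x)=g(x-a)\,e(-x\cdot b),\qquad \mathcal G(g,S)=\{g_s\}_{s\in S}. $$

\begin{definition}
If $\mathcal G(g,S)$ is an orthonormal basis of $L^2(\R^d)$, it is called an
\emph{orthonormal Gabor basis} with \emph{window} $g$ and \emph{spectrum} $S$.
\end{definition}

Let $g=|K|^{-1/2}\chi_K$. A spectrum of the form $A\times B$ can exist only if
$K$ tiles by translations and $L^2(K)$ has an orthogonal basis of exponentials
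\cite{DL14}. Iosevich, Katz and Tao \cite{IKT01} showed that smooth symmetric
convex bodies in dimension $d\ge 2$ have no such basis of exponentials.

Less is known about spectra that are not products. Gabardo, Lai and Wang
\cite{GLW15} studied cubes, Chung and Lai \cite{CL18} ruled out non-symmetric
convex polytopes, and Liehr \cite{L26} classified the compactly supported
windows on the line that have a lattice spectrum. Iosevich and Mayeli
\cite{IM18} treated symmetric convex bodies with smooth boundary and
non-vanishing curvature in dimensions $d\not\equiv1\pmod4$. The following
statement contains their theorem.

\begin{theorem}\label{main}
Let $d\ge2$, and let $K\subset\R^d$ be a bounded convex set whose boundary is
smooth and has nowhere vanishing Gaussian curvature. Then
$g=|K|^{-1/2}\chi_K$ is not the window of any orthonormal Gabor basis of
$L^2(\R^d)$.
\end{theorem}

As in \cite{IM18}, the starting point is that orthogonality of $g_{(a,b)}$ and
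$g_{(a',b')}$, for suitable pairs with $b-b'$ large, nearly determines
$$ w(b-b')-(a-a')\cdot(b-b') \pmod 1, $$
where $w$ is the width function of $K$. The difficulty is the bilinear term,
which has no counterpart for exponentials. The approach of \cite{IM18} is to
make it small by pigeonholing. We make no attempt to keep it small. We pass to
a limit of translates of $S$ in which every finite pattern nearly recurs far
away, in every frequency direction, and then the bilinear term cancels.

\begin{remark}
No result of \cite{IM18} is used below. We do not need the density theorems,
the localized completeness theorem, the nearly collinear triple, or the
arithmetic of the constant $\frac{d-1}{8}$ on which that proof rests. The last
of these is the source of the condition on $d$. The case $d\equiv1\pmod4$ is
deferred in \cite{IM18} to a work in preparation, and we know of no published
proof of it.
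\end{remark}

\begin{remark}
Comparing one distant point with two fixed points, so as to bring in the
gradient of the support function, is the idea of \cite{IKT01}. Weak limits of
translates go back to Beurling. See \cite{GOR15} for their use in Gabor
analysis, and \cite{OC26} for a recent application to exponentials on convex
domains. Obtaining recurrence from a minimal invariant set is Birkhoff's
classical argument \cite[Chapter~1]{F81}. What is new here is the way these
tools are combined in Subsection~\ref{conclusion}.
\end{remark}

\section{Proof of Theorem \ref{main}}

We may take $K$ closed. Assuming that a spectrum exists, we proceed in three
steps.
\begin{itemize}
\item[i)] Parseval's identity shows that the spectrum has no large holes.
Compactness then replaces it by a recurrent set.
\item[ii)] Stationary phase turns orthogonality into an asymptotic congruence.
\item[iii)] The congruence and recurrence force a directional derivative of
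$w$ to be constant on an open set, which curvature forbids.
\end{itemize}

\subsection{Basic structure of the spectrum}

Let
$$ V(t,\xi)=\int g(x)g(x-t)e(-x\cdot\xi)\,dx
=\frac1{|K|}\int_{K\cap(K+t)}e(-x\cdot\xi)\,dx. $$
Then $|\langle g_s,g_z\rangle|=|V(s-z)|$ for $s,z\in\R^{2d}$. The function $V$
is continuous, $V(0)=1$, and $V\in L^2(\R^{2d})$ by Plancherel's theorem.

\begin{lemma}\label{structure}
If $S$ is a spectrum for $g$, then there is $R>0$ such that
\begin{gather}
V(s-s')=0\quad\text{for all distinct } s,s'\in S, \label{orth}\\
\dist(z,S)\le R\quad\text{for all } z\in\R^{2d}. \label{dense}
\end{gather}
\end{lemma}

\begin{proof}
Condition \eqref{orth} is orthogonality. Choose $r>0$ so that $V$ has no zero
in the ball $B(0,2r)$. By \eqref{orth} the balls $B(s,r)$, $s\in S$, are
disjoint. Parseval's identity for $g_z$ reads $\sum_{s\in S}|V(s-z)|^2=1$.
Integrating it over $z\in B(z_0,r)$ gives
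$$ |B(0,r)|=\sum_{s\in S}\int_{B(s-z_0,r)}|V|^2
\le\int_{|z|\ge\dist(z_0,S)-r}|V(z)|^2\,dz. $$
Since $V\in L^2$, this bounds $\dist(z_0,S)$ independently of $z_0$.
\end{proof}

Completeness will not be used again. Note that any set satisfying
\eqref{orth} is $2r$-separated, hence closed and countable.

\subsection{Extraction of a recurrent set}

For closed subsets of $\R^{2d}$, write $S_k\to S$ if every point of $S$ is the
limit of a sequence $s_k\in S_k$, and every cluster point of a sequence
$s_k\in S_k$ lies in $S$. With this convergence the closed sets form a compact
metrizable space, on which translations act by homeomorphisms (the
Chabauty--Fell topology \cite{Fe62}). We say that $\xi_k\to\infty$ \emph{in the
direction} $\omega\in\Sph$ if $|\xi_k|\to\infty$ and $\xi_k/|\xi_k|\to\omega$.

\begin{lemma}\label{recurrence}
If $g$ has a spectrum, then there is a non-empty set $S$ satisfying
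\eqref{orth} with the following property. For every $\omega\in\Sph$ there is a
sequence $\beta_k\to\infty$ in the direction $\omega$ such that
$S-(0,\beta_k)\to S$.
\end{lemma}

\begin{proof}
Fix $R$ as in Lemma~\ref{structure}. The sets satisfying \eqref{orth} and
\eqref{dense} form a non-empty translation-invariant family. It is compact,
because both conditions pass to limits. By Zorn's lemma it contains a minimal
non-empty compact subfamily $Y$ invariant under the translations by
$(0,\beta)$, $\beta\in\R^d$. Take any $S\in Y$. It is non-empty by
\eqref{dense}.

Given $\omega$, let $S'\in Y$ be a cluster point of the sequence
$S-(0,j\omega)$, $j\in\mathbb N$. By minimality the orbit of $S'$ is dense in
$Y$. So for each $k$ there is $\gamma_k\in\R^d$ such that $S'-(0,\gamma_k)$ is
at distance less than $1/k$ from $S$, in a fixed metric on $Y$. The same is
then true of $S-(0,j\omega+\gamma_k)$ for infinitely many $j$. Pick such a
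$j\ge k(1+|\gamma_k|)$ and put $\beta_k=j\omega+\gamma_k$.
\end{proof}

\subsection{Orthogonality and the Fourier transform of a lens}

For $\omega\in\Sph$, let $p(\omega)$ be the unique point of $\partial K$ with
outer normal $\omega$, and let $\kappa(\omega)>0$ be the Gaussian curvature
there. Define the support function and the width function by
$$ h(\xi)=\max_{x\in K}x\cdot\xi,\qquad w(\xi)=h(\xi)+h(-\xi). $$
Both are homogeneous of degree one and smooth away from the origin. The Hessian
of $h$ at $\omega$ vanishes on $\R\omega$, and its eigenvalues on
$\omega^\perp$ are the principal radii of curvature, which are positive
\cite[\S2.5]{Sch14}. Hence
\begin{equation}\label{kernel}
\ker w''(\omega)=\R\omega .
\end{equation}

Call $(t,\omega)\in\R^d\times\Sph$ \emph{admissible} if
$$ p(\omega)-t\in\intr K\quad\text{and}\quad p(-\omega)+t\in\intr K. $$
This is an open condition. Since $\partial K$ is smooth and compact,
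$(t,t/|t|)$ is admissible for all sufficiently small $t\ne0$.

We use the stationary phase formula in the following standard form
\cite[\S7.7]{Ho90}. Let $M$ be a compact $m$-dimensional Riemannian manifold
without boundary. Let $u$ and $\phi$ be smooth on $M$, with $\phi$ a real Morse
function. Then, as $\lambda\to\infty$,
\begin{equation}\label{sp}
\int_M e(\lambda\phi)\,u=\lambda^{-m/2}\sum_{\nabla\phi(x)=0}
\frac{u(x)\,e\big(\lambda\phi(x)+\frac18\sgn\phi''(x)\big)}
{|\det\phi''(x)|^{1/2}}+O(\lambda^{-m/2-1}).
\end{equation}
If the data depend smoothly on a parameter, the estimate is locally uniform in
that parameter.

\begin{lemma}\label{lens}
Fix $t_0\in\R^d$. For almost every $\omega\in\Sph$ the following holds. Suppose
that $t_k\to t_0$, that $\xi_k\to\infty$ in the direction $\omega$, and that
$V(t_k,\xi_k)=0$ for all $k$. If $(t_0,\omega)$ is admissible, or if all $t_k$
are zero, then
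$$ e\big(w(\xi_k)-t_k\cdot\xi_k\big)\longrightarrow
c(\omega):=i^{\,d-1}\sqrt{\kappa(-\omega)/\kappa(\omega)}. $$
\end{lemma}

\begin{proof}
Write $\xi=\lambda\theta$ with $\lambda>0$ and $\theta\in\Sph$, and put
$\phi(x)=-x\cdot\theta$. Let $L=K\cap(K+t)$, with outer normal $\nu$. By the
divergence theorem, $V(t,\xi)$ is a non-zero multiple of the left side of
\begin{equation}\label{expansion}
\int_{\partial L}e(\lambda\phi)\,\theta\cdot\nu
=\lambda^{-\frac{d-1}2}\left(
\frac{e\big(\frac{d-1}8-h(\xi)\big)}{\sqrt{\kappa(\theta)}}
-\frac{e\big(h(-\xi)-t\cdot\xi-\frac{d-1}8\big)}{\sqrt{\kappa(-\theta)}}
\right)+O(\lambda^{-\frac d2}).
\end{equation}
So it suffices to prove \eqref{expansion} along the sequence $(t_k,\xi_k)$. For
$t=0$ it is Herz's formula \cite{He62}, that is, \eqref{sp} on $\partial K$,
where $\phi$ has its minimum at $p(\theta)$, its maximum at $p(-\theta)$, and
no other critical point.

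Now let $(t_0,\omega)$ be admissible. Then $t_0\neq0$, and the interiors of $K$
and $K+t_0$ meet. So at a common boundary point the outer normals of the two
bodies are neither equal nor opposite. Thus $\partial K$ and $\partial K+t$
meet transversally for $t$ near $t_0$, and their intersection $\Gamma_t$ is a
compact $(d-2)$-manifold depending smoothly on $t$. By Sard's theorem,
$x\cdot\omega$ is a Morse function on $\Gamma_{t_0}$ for almost every $\omega$
\cite[Chapter~1, \S7]{GP74}. We discard the other directions. All estimates
below are then uniform for $(t,\theta)$ near $(t_0,\omega)$.

The boundary of $L$ consists of the two caps $\Sigma=\partial K\cap(K+t)$ and
$\Sigma'=K\cap(\partial K+t)$, with common boundary $\Gamma_t$. By
admissibility, $p(\theta)$ is an interior point of $\Sigma$. In particular
$t\cdot\theta>0$, so $p(-\theta)\notin\Sigma$. Split the integral over $\Sigma$
with a smooth cutoff equal to $1$ near $p(\omega)$ and supported in the
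interior of $\Sigma$. By \eqref{sp} on $\partial K$, the part near $p(\omega)$
gives the first term of \eqref{expansion}, with an acceptable error.

In the other part, the amplitude $u$ is supported where the tangential gradient
$\nabla\phi$ does not vanish. Put $X=\nabla\phi/|\nabla\phi|^2$, and let $n$ be
the outer conormal of $\Sigma$ along $\Gamma_t$. Integration by parts gives
$$ \int_\Sigma e(\lambda\phi)\,u=\frac1{2\pi i\lambda}\left(
\int_{\Gamma_t}e(\lambda\phi)\,uX\cdot n
-\int_\Sigma e(\lambda\phi)\Div(uX)\right). $$
Apply this identity $d$ times. The remaining integral over $\Sigma$ contributes
$O(\lambda^{-d})$. Each integral over $\Gamma_t$ is $O(\lambda^{-(d-2)/2})$ by
\eqref{sp} (trivially so if $d=2$), and it carries a factor $O(\lambda^{-1})$.
So this part is $O(\lambda^{-d/2})$.

In the same way, the only critical point of $\phi$ on $\Sigma'$ is the interior
maximum $p(-\theta)+t$, where $\theta\cdot\nu=-1$. It gives the second term of
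\eqref{expansion}.
\end{proof}

\subsection{Conclusion of the argument}\label{conclusion}

Let $S$ be the set given by Lemma~\ref{recurrence}. After a translation we may
assume that $(0,0)\in S$. Let $A=\{a:(a,b)\in S\}$. By recurrence, $S$ contains
points $(\tau,\mu)$ with $\mu\ne0$ and $|\tau|$ as small as we wish. We fix one
such point, an open ball $U\subset\R^d$ meeting $A$, and an open cap
$E\subset\Sph$, as follows.
\begin{itemize}
\item If $0$ is isolated in $A$, take $U\cap A=\{0\}$, $\tau=0$, and any $E$.
\item Otherwise there is $a_0\in A\setminus\{0\}$ with $(a_0,a_0/|a_0|)$
admissible. Take $U\ni a_0$, $E\ni a_0/|a_0|$ and $\tau$ so small that
$(a,\omega)$ and $(a-\tau,\omega)$ are admissible for all $a\in U$ and
$\omega\in E$.
\end{itemize}
Put
$$ S_U=S\cap(U\times\R^d),\qquad
\psi(a,b)=e(a\cdot\mu+b\cdot\tau-\tau\cdot\mu). $$

Since $A$ is countable, almost every $\omega\in E$ is non-exceptional in
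Lemma~\ref{lens} for all $t_0\in A\cup(A-\tau)$ at once. Fix such an $\omega$,
and take $\beta_k$ from Lemma~\ref{recurrence}. For any $s=(a,b)\in S_U$ there
are points $s_k=(a_k,b_k)\in S$ with
$$ a_k\to a,\qquad b_k-\beta_k\to b. $$
For large $k$ we have $s_k\in S_U$, and \eqref{orth} gives
$V(a_k,b_k)=V(a_k-\tau,b_k-\mu)=0$. By Lemma~\ref{lens}, both
$$ e\big(w(b_k-\mu)-(a_k-\tau)\cdot(b_k-\mu)\big)
\quad\text{and}\quad e\big(w(b_k)-a_k\cdot b_k\big) $$
tend to $c(\omega)\neq0$. Their quotient is
$e\big(w(b_k-\mu)-w(b_k)\big)\,\psi(s_k)$. Moreover
$w(b_k)-w(b_k-\mu)\to\mu\cdot\nabla w(\omega)$, because $\nabla w$ is
homogeneous of degree zero. Therefore
\begin{equation}\label{key}
\psi(s_k)\longrightarrow e\big(\mu\cdot\nabla w(\omega)\big).
\end{equation}

We use \eqref{key} twice. First, $\psi(s_k)=\psi(s)\,e(\tau\cdot\beta_k)+o(1)$,
so
$$ \psi(s)=\lim_{k\to\infty}e\big(\mu\cdot\nabla w(\omega)-\tau\cdot\beta_k\big). $$
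The right side does not involve $s$. Hence $\psi$ takes a single value $\psi_0$
on $S_U$. Second, the points $s_k$ themselves lie in $S_U$, so \eqref{key} now
says that
$$ e\big(\mu\cdot\nabla w(\omega)\big)=\psi_0. $$

This holds for almost every $\omega\in E$, and $\psi_0$ does not depend on
$\omega$. By continuity, $\mu\cdot\nabla w$ is constant on $E$, and hence on
the open cone over $E$. Differentiating gives $w''(\omega)\mu=0$. By
\eqref{kernel}, the non-zero vector $\mu$ is parallel to every $\omega\in E$.
This is impossible for $d\ge2$, and Theorem~\ref{main} is proved. \qed

\begin{remark}
Some directions do have to be discarded in Lemma~\ref{lens}. If $K$ is a ball
and $\xi$ is parallel to $t\neq0$, the edge $\Gamma_t$ contributes a term of
order $|\xi|^{-2}$ to $V(t,\xi)$. For $d>3$ this exceeds the main term, which
has order $|\xi|^{-(d+1)/2}$. Recurrence helps here too, since it lets us fix
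the limiting values of $t$ before choosing the direction.
\end{remark}

\section{Open problems: other bodies and Riesz bases}

A convex body with an orthogonal basis of exponentials must tile by
translations \cite{LM22}, and is therefore a polytope. Our argument relies on
smoothness and curvature, and does not reach the Gabor analogue of this fact.

\begin{question}
Let $K$ be a convex body such that $|K|^{-1/2}\chi_K$ is the window of an
orthonormal Gabor basis. Must $K$ be a polytope?
\end{question}

Ortega-Cerd\`a \cite{OC26} and Wan \cite{W26} recently proved that a ball in
dimension $d\ge2$ has no Riesz basis of exponentials. The proof above depends
on the exact vanishing in \eqref{orth}, so it says nothing about the next
question.

\begin{question}
Let $K$ be a ball in $\R^d$, $d\ge2$. Can $\mathcal G(\chi_K,S)$ be a Riesz
basis of $L^2(\R^d)$?
\end{question}

\begin{thebibliography}{99}

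\bibitem{CL18} R. Chung and C.-K. Lai, \emph{Non-symmetric convex polytopes and
Gabor orthonormal bases}, Proc. Amer. Math. Soc. \textbf{146} (2018), no.~12.

\bibitem{DL14} D. Dutkay and C.-K. Lai, \emph{Uniformity of measures with
Fourier frames}, Adv. Math. \textbf{252} (2014), 684--707.

\bibitem{Fe62} J. M. G. Fell, \emph{A Hausdorff topology for the closed subsets
of a locally compact non-Hausdorff space}, Proc. Amer. Math. Soc. \textbf{13}
(1962), 472--476.

\bibitem{F81} H. Furstenberg, \emph{Recurrence in Ergodic Theory and
Combinatorial Number Theory}, Princeton University Press, 1981.

\bibitem{GLW15} J.-P. Gabardo, C.-K. Lai and Y. Wang, \emph{Gabor orthonormal
bases generated by the unit cubes}, J. Funct. Anal. \textbf{269} (2015),
1515--1538.

\bibitem{GOR15} K. Gr\"ochenig, J. Ortega-Cerd\`a and J. L. Romero,
\emph{Deformation of Gabor systems}, Adv. Math. \textbf{277} (2015), 388--425.

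\bibitem{GP74} V. Guillemin and A. Pollack, \emph{Differential Topology},
Prentice-Hall, 1974.

\bibitem{He62} C. Herz, \emph{Fourier transforms related to convex sets}, Ann.
of Math. (2) \textbf{75} (1962), 81--92.

\bibitem{Ho90} L. H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{IKT01} A. Iosevich, N. H. Katz and T. Tao, \emph{Convex bodies with a
point of curvature do not have Fourier bases}, Amer. J. Math. \textbf{123}
(2001), 115--120.

\bibitem{IM18} A. Iosevich and A. Mayeli, \emph{Gabor orthogonal bases and
convexity}, Discrete Analysis 2018:19, 11 pp.

\bibitem{LM22} N. Lev and M. Matolcsi, \emph{The Fuglede conjecture for convex
domains is true in all dimensions}, Acta Math. \textbf{228} (2022), 385--420.

\bibitem{L26} L. Liehr, \emph{Compactly supported Gabor orthonormal bases},
arXiv:2605.29984 (2026).

\bibitem{OC26} J. Ortega-Cerd\`a, \emph{There are no Riesz bases of
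exponentials in balls and triangles}, arXiv:2609.18426 (2026).

\bibitem{Sch14} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski
Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{W26} Z. Wan, \emph{Sets with no Riesz bases of exponentials},
arXiv:2609.16674 (2026).

\end{thebibliography}

\end{document}
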